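\documentclass{amsart}

\usepackage{amssymb}

\newcommand{\Dfn}[1]{\textsf{#1}}
\newcommand{\sw}{\operatorname{sw}}
\newcommand{\nee}{\operatorname{ne}}
\newcommand{\z}{\circ}
\newcommand{\sky}[1]{\begin{smallmatrix}#1\end{smallmatrix}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Maximal fillings, column exchanges, and $k$-triangulations]{Maximal fillings of Ferrers shapes, column exchanges, and $k$-triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Serrano and Stump that the maximal $(0,1)$-fillings of a Ferrers shape without long north-east chains are in explicit bijection with those without long south-east chains. In particular, we obtain a bijection between $k$-triangulations of the $n$-gon and $k$-fans of Dyck paths of length $2(n-2k)$. Following Poznanovi\'c and Yan, we reverse the order of the columns by adjacent exchanges. Each exchange obeys a single rule, which is its own inverse and is justified by one induction on the length of a chain. The same argument shows that all maximal fillings have the same size, and it matches the diagonals at a vertex with the returns of the lowest path.
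\end{abstract}

\maketitle

\section{Introduction}

Let $k\geq 1$ and $n>2k$. A \Dfn{$k$-triangulation} of a convex $n$-gon is a set of diagonals, sides included, which has no $k+1$ pairwise crossing members and is maximal under inclusion with this property. A \Dfn{$k$-fan of Dyck paths} of length $2\ell$ consists of $k$ paths from $(0,0)$ to $(\ell,\ell)$ with unit north and east steps, each weakly above the next, and the last weakly above the line $y=x$.

J.~Jonsson \cite{Jon05} found that these objects are equinumerous for $\ell=n-2k$, and S.~Elizalde \cite{Eli07} and C.~Nicol\'as \cite{Nic09} gave bijections for $k=2$. The general case is due to L.~Serrano and C.~Stump \cite[Theorem~1.1]{SS12}.

\begin{theorem}\label{th:fans}
The $k$-triangulations of a convex $n$-gon correspond to the $k$-fans of Dyck paths of length $2(n-2k)$ under an explicit bijection.
\end{theorem}

We draw a Ferrers shape $\lambda$ in English notation and write $(i,j)$ for the box in row $i$ and column $j$. A \Dfn{filling} is a set of boxes; we say that these boxes contain a $1$ and the others a $0$. A \Dfn{north-east sequence} is a sequence of boxes, each strictly north and strictly east of its predecessor. It is a \Dfn{north-east chain} of $\lambda$ if its bounding rectangle lies in $\lambda$. A \Dfn{$k$-north-east filling} is a filling that is maximal under inclusion among those containing no north-east chain of length $k+1$. Replacing north by south gives \Dfn{south-east chains} and \Dfn{$k$-south-east fillings}. In \cite{SS12}, maximality of a filling refers to its cardinality. The two notions agree, as we show in Corollary~\ref{cor:pure}.

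Theorem~\ref{th:fans} is the staircase case of the next result \cite[Theorem~1.2]{SS12}, which settled a problem of C.~Krattenthaler \cite{Kra06}.

\begin{theorem}\label{th:main}
For every Ferrers shape $\lambda$ and every $k\geq1$, an explicit bijection $\Phi$ takes the $k$-north-east fillings of $\lambda$ to its $k$-south-east fillings. It preserves the number of $1$'s in each row.
\end{theorem}

The purpose of this article is to prove both theorems from the definitions. We reverse the order of the columns of $\lambda$ by exchanging two neighbours at a time. In an exchange, the entries in the rows common to both columns stay in place, except in rows where a single $1$ in the taller column would complete a forbidden chain. There the entries travel with their columns.

The proof in \cite{SS12} passes through reduced pipe dreams and flagged tableaux, using the Knutson--Miller description of pipe dreams and Edelman--Greene insertion; see also M.~Rubey \cite{Rub12}. The most elementary approach known to us, and the closest to ours, is that of S.~Poznanovi\'c and C.~Yan \cite{PY15}, who made a theorem of Rubey \cite{Rub11} on moon polyominoes bijective. Their map preserves the exact length of the longest chain, which is more than is needed here. It is defined in three cases, and it is verified through a case analysis of the relative positions of two chains \cite[Section~3]{PY15}.

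We take from \cite{PY15} the plan of adjacent exchanges and the idea of moving the offending $1$'s into the shorter column. Indeed, up to transposition, our rule has the same effect as theirs in their first two cases when the longest chain has length $k$. What is new is the proof. We fix $k$ and read off the exceptional rows from the \emph{other} columns alone, so that there is one rule and it is visibly its own inverse. One induction (Lemma~\ref{le:rectangles}) replaces the case analysis. It also shows that maximality under inclusion is preserved, so we need not know in advance that all $k$-triangulations have the same size.

Section~\ref{sec:exchange} treats a single exchange, and Section~\ref{sec:bijection} deduces the two theorems. Section~\ref{sec:properties} recovers two further results of \cite{SS12}. The results of that paper on pipe dreams, Schubert polynomials and promotion are neither used nor reproved.

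\section{Exchanging two adjacent columns}\label{sec:exchange}

In this section we allow the columns to stand in any order. The notion of chain below is the one used in \cite{PY15}.

A \Dfn{skyline} is a sequence $h=(h_1,\ldots,h_m)$ of positive integers, identified with the set of boxes $(i,j)$ with $1\leq i\leq h_j$. A north-east sequence in $h$ is a \Dfn{chain} if every column it uses reaches the row of its first box. A filling of $h$ is \Dfn{admissible} if it contains no chain of length $k+1$. It is \Dfn{maximal} if it is admissible and lies in no larger admissible filling.

If $h$ is \Dfn{unimodal}, that is, weakly increasing and then weakly decreasing, each set
\[
R_p=\{(i,j) : 1\leq i\leq p\leq h_j\}
\]
is a rectangle, and the chains are the north-east sequences contained in some $R_p$. In particular, the maximal fillings of a Ferrers shape are its $k$-north-east fillings.

\subsection{The exchange map}

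Fix two adjacent columns $c$ and $c+1$ of $h$. Call them \Dfn{short} and \Dfn{tall} according to their heights, breaking a tie arbitrarily, and let $s$ be the height of the short one. Let $h'$ be the skyline in which they are interchanged. Let $\bar h$ be the skyline in which they are merged into a single column $c$, of the height of the tall one. \emph{Throughout this section we assume that $\bar h$ is unimodal}, and $R_p$ refers to $\bar h$.

For a filling $F$ of $h$, let $\bar F$ be the filling of $\bar h$ whose merged column is empty and whose other columns are those of $F$. A row $i\leq s$ is \Dfn{blocked} if $(i,c)$ and $k$ boxes of $\bar F$ form a chain of $\bar h$. Otherwise it is \Dfn{free}. The \Dfn{exchange map} $\varphi$ produces a filling of $h'$ by the following rule.
\begin{quote}
\emph{Interchange the two columns together with their entries, but in every free row leave the two entries where they are.}
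\end{quote}

\begin{theorem}\label{th:exchange}
The exchange map is a bijection from the admissible fillings of $h$ to those of $h'$, and its inverse is given by the same rule. It preserves the number of $1$'s in each row, and it restricts to a bijection between the maximal fillings.
\end{theorem}

If $F$ is admissible, no $1$ of $F$ can take the place of $(i,c)$ in a chain that blocks row $i$. This gives two facts.
\begin{itemize}
\item[(B1)] In a blocked row, the tall column contains a $0$.
\item[(B2)] If a row is blocked by a chain inside $R_p$ with $p\leq s$, then both columns contain a $0$ in that row.
\end{itemize}
The only difficulty will come from chains that use both columns. We control them with two lemmas.

\subsection{Chains in two crossing rectangles}

Fix a set $G$ of boxes. For a rectangle $R$ and a box $x$, let $\sw_R(x)$ be the greatest length of a north-east sequence in $G\cap R$ lying strictly south-west of $x$. Define $\nee_R(x)$ in the same way, with the sequence strictly north-east of $x$. The first lemma is a version of the familiar path-crossing argument for longest increasing subsequences.

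\begin{lemma}\label{le:rectangles}
Let $W$ and $T$ be rectangles such that every row of $W$ is a row of $T$ and every column of $T$ is a column of $W$. Let $x,y\in W\cap T$, with $x$ weakly north and weakly west of $y$. If $\sw_W(x)\leq\sw_W(y)$, then $\sw_T(x)\leq\sw_T(y)$.
\end{lemma}

\begin{proof}
We use induction on $\sw_T(x)$, the case $0$ being trivial. Choose $x'\in G\cap T$ strictly south-west of $x$ with $\sw_T(x')=\sw_T(x)-1$. It is strictly west of $y$. If it is also strictly south of $y$, then $\sw_T(y)\geq\sw_T(x')+1$ and we are done.

Otherwise the row of $x'$ lies between those of $x$ and $y$, so $x'\in W$. Hence $\sw_W(x')<\sw_W(x)\leq\sw_W(y)$, and there is a box $y'\in G\cap W$ strictly south-west of $y$ with $\sw_W(x')\leq\sw_W(y')$. This box is strictly south of $x'$, so the last inequality prevents it from being strictly west of $x'$. Its column therefore lies between those of $x'$ and $y$, and $y'\in T$. The induction hypothesis applies to $x'$ and $y'$ and gives
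\[
\sw_T(x)=\sw_T(x')+1\leq\sw_T(y')+1\leq\sw_T(y).\qedhere
\]
\end{proof}

Let $F$ be a filling of $h$. A row $i\leq s$ is \Dfn{occupied} if $F$ contains $(i,c)$ or $(i,c+1)$. Two rows $b<a\leq s$ are \Dfn{linked} if $(a,c)$, $(b,c+1)$ and $k-1$ boxes of $F$ form a chain. Such a chain uses the short column and so starts in a row $p\leq s$. Thus it does not matter whether we regard it as a chain of $h$ or of $h'$.

\begin{lemma}\label{le:linked}
In an admissible filling, two occupied rows that are linked are either both free or both blocked.
\end{lemma}

\begin{proof}
Let the rows be $b<a$. We work in $\bar h$, with $G=\bar F$, $x=(b,c)$ and $y=(a,c)$. As the rows are linked, there is a rectangle $W=R_p$ with $a\leq p\leq s$ for which
\[
\sw_W(y)+\nee_W(x)\geq k-1.
\]
As they are occupied, (B2) shows that $\sw_W+\nee_W\leq k-1$ at both $x$ and $y$. Therefore $\sw_W(x)\leq\sw_W(y)$ and $\nee_W(y)\leq\nee_W(x)$.

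Now let $T=R_q$ with $s<q\leq\bar h_c$. Lemma~\ref{le:rectangles} and its rotation by $180^\circ$ give $\sw_T(x)\leq\sw_T(y)$ and $\nee_T(y)\leq\nee_T(x)$. The reverse inequalities hold because $x$ is due north of $y$. So $\sw_T+\nee_T$ takes the same value at $x$ and at $y$. By (B2), an occupied row $i$ is blocked exactly when this sum is at least $k$ at $(i,c)$ for some such~$T$.
\end{proof}

\subsection{Admissible and maximal fillings}

We can now verify the rule.

\begin{proof}[Proof of Theorem~\ref{th:exchange}]
The rule keeps every entry in its row. It does not change $\bar F$, and hence does not change the set of free rows, so applying it twice gives back $F$. Since $h$ and $h'$ play symmetric roles, it remains to prove two claims for an admissible filling $F$.

\smallskip
\emph{The filling $\varphi(F)$ is admissible.} Suppose that it contains a chain $C$ of length $k+1$. As $F$ is admissible, $C$ meets the two exchanged columns. If it does so in one box, then the row of that box is not free. This $1$ has therefore travelled with its column, and moving it back yields a chain of length $k+1$ in $F$. If $C$ meets them in two boxes, then the rows of these boxes are occupied and linked. By (B1), the row in which $C$ meets the tall column is not blocked. By Lemma~\ref{le:linked} both rows are free, so $C$ is a chain in $F$. Either way we have a contradiction.

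\smallskip
\emph{If $F$ is not maximal, then neither is $\varphi(F)$.} Let $F^+$ be an admissible filling with one more box than $F$, and containing $F$. Every row blocked for $F$ is blocked for $F^+$. Let $X$ be the set of rows that are occupied and free for $F$ but blocked for $F^+$. If $X$ is empty, then $\varphi(F)\subsetneq\varphi(F^+)$ and we are done. This is always the case when the added box lies in one of the two columns, because then $\overline{F^+}=\bar F$. So it suffices to show that, when $X$ is not empty, some box in these columns can be added to $F$.

Let $i$ be the northernmost row of $X$ if the tall column is $c$, and the southernmost if it is $c+1$. Let $v$ be the box of the tall column in row $i$. By (B1) for $F^+$, we have $v\notin F$. Suppose that $F\cup\{v\}$ contains a chain of length $k+1$. This chain passes through $v$. Since row $i$ is free for $F$, the chain also uses a $1$ of the short column, in a row $i'$ say. The rows $i$ and $i'$ are occupied and linked, for $F$ and hence for $F^+$. Lemma~\ref{le:linked}, applied to both fillings, gives $i'\in X$. But $i'$ is north of $i$ if the tall column is $c$, and south of $i$ otherwise, contrary to the choice of $i$. Thus $F\cup\{v\}$ is admissible.
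\end{proof}

\section{From north-east fillings to fans of paths}\label{sec:bijection}

In this section we compose exchange maps to obtain $\Phi$, and then specialize to the staircase.

\subsection{From north-east to south-east fillings}

Let $h_1\geq\cdots\geq h_m$ be the column heights of $\lambda$. We reverse their order in $m-1$ rounds, indexed by $r=m,m-1,\ldots,2$. Round $r$ starts from the skyline
\[
(h_m,\ldots,h_{r+1},\,h_1,\ldots,h_{r-1},\,h_r)
\]
and moves the last column west past the $r-1$ columns before it, by one exchange map at a time. After the last round we reflect the filling in a vertical line. For a filling $F$ of $\lambda$, call the result $\Phi(F)$. Figure~\ref{fig:example} shows an example.

\begin{proof}[Proof of Theorem~\ref{th:main}]
In every exchange of round $r$, the merged skyline is
\[
(h_m,\ldots,h_{r+1},\,h_1,\ldots,h_{r-1}),
\]
which is unimodal. By Theorem~\ref{th:exchange}, the exchanges compose to a bijection from the maximal fillings of $\lambda$ to those of its mirror image $(h_m,\ldots,h_1)$, and this bijection preserves the number of $1$'s in each row. The reflection turns the chains of the mirror image into the south-east chains of $\lambda$.
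\end{proof}

\begin{figure}[ht]
\[
\begin{array}{cccccc}
&
\sky{+&+&+&\z&\z&+&+\\ +&\z&+&+&+&+\\ +&\z&+&+&+\\ \z&\z&+&+\\ +&+&+\\ +&+\\ +}
&\to&
\sky{+&+&+&+&\z&\z&+\\ &+&\z&+&+&+&+\\ &+&\z&+&+&+\\ &\z&\z&+&+\\ &+&+&+\\ &+&+\\ &+}
&\to&
\sky{+&+&+&+&+&\z&\z\\ &+&+&\z&+&+&+\\ &&+&\z&+&+&+\\ &&\z&\z&+&+\\ &&+&+&+\\ &&+&+\\ &&+}
\\[30pt]
\to&
\sky{+&+&+&+&+&\z&\z\\ &+&+&\z&+&+&+\\ &&+&+&\z&+&+\\ &&&\z&\z&+&+\\ &&&+&+&+\\ &&&+&+\\ &&&+}
&\to&
\sky{+&+&+&+&+&\z&\z\\ &+&+&\z&+&+&+\\ &&+&+&+&\z&+\\ &&&\z&+&\z&+\\ &&&&+&+&+\\ &&&&+&+\\ &&&&+}
&\to&
\sky{+&+&+&+&+&\z&\z\\ &+&+&\z&+&+&+\\ &&+&+&+&\z&+\\ &&&\z&+&\z&+\\ &&&&+&+&+\\ &&&&&+&+\\ &&&&&&+}
\end{array}
\]
\caption{A $2$-north-east filling of $(7,\ldots,1)$, and the fillings after one, two, three, four and six rounds; $+$ stands for $1$ and $\z$ for $0$. In the first round, the boxes $(3,1)$ and $(2,3)$ block row~$1$ while the last column passes the columns of heights $3$ and $4$.}
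\label{fig:example}
\end{figure}

The filling in Figure~\ref{fig:example} is the one in the last figure of \cite{SS12}, and $\Phi$ gives it the same image as is found there. We do not claim that the two bijections agree in general.

\subsection{From south-east fillings to fans of paths}

The translations in this subsection are standard, see \cite{Jon05,Kra06,Rub12}; we include proofs to keep the article self-contained. A \Dfn{stripe} of $\lambda$ is the set of its boxes $(i,j)$ with a given value of $j-i$, ordered from north-west to south-east. Every stripe is a south-east chain.

\begin{proposition}\label{pro:paths}
A filling $E$ of $\lambda$ is a $k$-south-east filling if and only if
\begin{itemize}
\item[(i)] $E$ has $\min(d,k)$ boxes on each stripe of length $d$, and
\item[(ii)] for each $t\leq k$, the set $P_t$ formed by the $t$-th boxes of $E$ on the stripes contains no south-east chain of length $2$.
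\end{itemize}
\end{proposition}

\begin{proof}
If (i) and (ii) hold, then $E=P_1\cup\cdots\cup P_k$ has no south-east chain of length $k+1$, and adding any box creates one on its stripe.

Conversely, let $E$ be a $k$-south-east filling. For $i,j\geq0$, let $u(i,j)$ be the greatest length of a south-east chain in $E$ strictly south-east of $(i,j)$, and put
\[
\rho(i,j)=\min\bigl(i,\,j,\,k-u(i,j)\bigr).
\]
This function is weakly increasing in each variable and vanishes when $ij=0$. The increment $\rho(i,j)-\rho(i-1,j-1)$ is $0$ or $1$, and it is $1$ if $(i,j)\in E$. At the last box of a stripe of length $d$ we have $u=0$ and $\rho=\min(d,k)$. So the set $E'$ of boxes of $\lambda$ with increment $1$ contains $E$ and satisfies (i), and its $t$-th box on a stripe is where $\rho$ passes from $t-1$ to $t$. If $(i',j')$ is strictly south-east of such a box, then $\rho(i'-1,j'-1)\geq t$, so $(i',j')$ is not another such box. Thus $E'$ satisfies (ii), and $E=E'$ by maximality.
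\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:fans}]
Let $\lambda$ be the staircase $\{(i,j): i,j\geq1,\ i+j\leq n\}$. Label the vertices of the $n$-gon cyclically by $1,\ldots,n$, and let the box $(i,j)$ stand for the diagonal joining $j$ and $n+1-i$. For $j<j'$, the diagonals of $(i,j)$ and $(i',j')$ cross exactly when $j'<n+1-i<n+1-i'$, that is, when the two boxes form a north-east chain. Hence the $k$-triangulations are the $k$-north-east fillings of $\lambda$. By Theorem~\ref{th:main}, it remains to identify the $k$-south-east fillings with fans.

Condition (ii) of Proposition~\ref{pro:paths} says that each $P_t$, read stripe by stripe, is a path with unit north and east steps. The stripes with $|j-i|>n-2k$ have fewer than $k$ boxes and are full. On the remaining, central stripes, translate $P_t$ by $(k-t,k-t)$. The two outermost central stripes have exactly $k$ boxes, so we obtain $k$ paths from $(n-k,k)$ to $(k,n-k)$. Each is weakly north-west of the next, and the last lies in $\lambda$. In the coordinates $(x,y)=(j-k,\,n-k-i)$, this is a $k$-fan of Dyck paths of length $2(n-2k)$.

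Conversely, given a fan, undo the translations and fill the outer stripes. The $t$-th path is thereby prolonged along column $t$ and row $t$. The resulting filling satisfies (i) and (ii), and the two constructions are mutually inverse.
\end{proof}

\section{Two consequences for fillings and $k$-triangulations}\label{sec:properties}

The first consequence is due to Jonsson \cite{Jon05}; see also \cite[Section~4]{SS12}. It shows that maximality under inclusion and maximality of cardinality are the same notion, so that Theorem~\ref{th:main} holds under either definition.

\begin{corollary}\label{cor:pure}
The size of every $k$-north-east filling and of every $k$-south-east filling of $\lambda$ is the number of boxes $(i,j)\in\lambda$ with $\min(i,j)\leq k$.
\end{corollary}

\begin{proof}
For south-east fillings, sum Proposition~\ref{pro:paths}(i) over the stripes. For north-east fillings, use that $\Phi$ preserves size.
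\end{proof}

The second is the refinement which Serrano and Stump established for their bijection \cite[Theorem~4.4]{SS12} in order to prove a conjecture of Nicol\'as \cite{Nic09}. It holds for $\Phi$ as well.

\begin{theorem}
Let $k+2\leq j\leq n-k$. A $k$-triangulation contains the diagonal joining $1$ and $j$ if and only if the lowest path of its fan passes through $(j-k-1,\,j-k-1)$.
\end{theorem}

\begin{proof}
We claim that an exchange preserves the westernmost entry of each row $i$. This is clear unless $i\leq s$ and no column west of $c$ reaches row $i$. In that case, a chain blocking row $i$ starts at $(i,c)$ and so lies in $R_i$. By (B2), the row is either free or has two $0$'s in the exchanged columns, which proves the claim.

Because of the final reflection, the first entry of each row of $F$ is therefore the last entry of that row of $\Phi(F)$. So the diagonal joining $1$ and $j$ is present if and only if $(n+1-j,\,j-1)\in\Phi(F)$. This box is the last one on a stripe of length greater than $k$, so it lies in $\Phi(F)$ exactly when it lies on $P_k$. Its coordinates in the fan are $(j-k-1,\,j-k-1)$.
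\end{proof}

\end{document}
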